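\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pr}[1]{{{\bf P}^{#1}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{A short proof of the Bocci--Cooper--Harbourne containments for configurations of points in $\pr N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bocci, Cooper and Harbourne verified the containment conjectures of Harbourne and Huneke, and one of their own, for complete intersections, points on a smooth conic, star configurations and square numbers of general points in the plane. We give a short proof of these results that works in every characteristic, and for star configurations in every dimension. The first three cases follow from one observation about cutting a product into blocks, and use no earlier results on symbolic powers.
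\end{abstract}


\maketitle

\section{Introduction}

\subsection{Historical Overview}
Let $I$ be the ideal of a finite set $Z\subset\pr N$, and let $M$ be the irrelevant ideal of $R=K[\pr N]$. The symbolic power $I^{(k)}=\bigcap_{P\in Z}I(P)^k$ is usually larger than $I^k$, and it is a basic problem to measure the difference. Ein--Lazarsfeld--Smith \cite{ELS} and Hochster--Huneke \cite{HoHu} proved that $I^{(t(m+N-1))}\subseteq(I^{(m)})^t$. Harbourne and Huneke \cite{HaHu} proposed several refinements, among them
\begin{equation}\label{HH}
I^{(t(m+N-1))}\subseteq M^{t(N-1)}(I^{(m)})^t .
\end{equation}
Bocci, Cooper and Harbourne \cite[Conjecture 3.9]{BCH} added
\begin{equation}\label{BCH}
I^{(t(m+N-1)-N+1)}\subseteq M^{(t-1)(N-1)}(I^{(m)})^t .
\end{equation}
The bound on initial degrees predicted by \eqref{HH} has recently been proved for all finite sets \cite{HS,PS}. On the other hand \eqref{BCH} fails for some sets \cite{DST}, so any proof of it must use the geometry of $Z$.

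The main result of \cite{BCH} is the verification of these conjectures for four kinds of configurations. Both containments are proved for complete intersections and for $s^2$ general points of $\pr2$. In characteristic $0$ they are also proved for points on a smooth conic and for star configurations in $\pr2$, and, when $m=1$, for a star configuration in any linear subspace of $\pr N$ \cite[Theorems 7.2 and 7.3]{BCH}. Those proofs separate cases by parity, and draw on earlier work about fixed components, multiplication maps, regularity and initial degrees.

Cooper, Embree, H\`a and Hoefel \cite[Theorem 4.2]{CEHH} later merged \eqref{HH} and \eqref{BCH} into the single containment \eqref{main} below, and proved it for squarefree monomial ideals. Bisui, Grifo, H\`a and Nguyen \cite[Section 3.1]{BGHN} adapted their argument to star configurations in all dimensions and characteristics. This is the closest earlier work. It starts from the theorem that the symbolic powers of a star configuration are generated by monomials in the defining forms. For hyperplanes, that theorem was deduced by Geramita, Harbourne and Migliore \cite[Theorem 3.1]{GHM} from the Cohen--Macaulayness of symbolic powers of matroid ideals. It was refined by Mantero \cite{Ma}.

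\subsection{Technical Overview}
The field $K$ is algebraically closed, of any characteristic. Given $s\ge e\ge1$ hyperplanes of $\pr e$, any $e$ of which meet in exactly one point and no $e+1$ of which meet, the $\binom se$ points of intersection form a \emph{star configuration}.

\begin{thm}\label{mainthm}
Let $I\subset K[\pr N]$ and $e$ be as in one of the following cases.
\begin{itemize}
\item[(a)] $I$ is a proper homogeneous ideal with $I^{(k)}=I^k$ for all $k$, such as a complete intersection, and $e=1$.
\item[(b)] $I$ is the ideal of $n\ge3$ points on a smooth conic in a plane of $\pr N$, and $e=2$.
\item[(c)] $I$ is the ideal of a star configuration in a linear subspace $\pr e\subseteq\pr N$.
\item[(d)] $I$ is the ideal of $s^2\ge9$ general points of $\pr2$, and $e=N=2$.
\end{itemize}
Then for all $m,t\ge1$,
\begin{equation}\label{main}
I^{(k)}\subseteq M^{k-tm}(I^{(m)})^t\qquad\text{whenever } k\ge tm+(t-1)(e-1).
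\end{equation}
In particular \eqref{HH} and \eqref{BCH} hold.
\end{thm}

In (d), as in \cite[Proposition 8.1]{BCH}, the exponents are fixed before the general points are chosen. Sets of one or two points fall under (a).

For (a)--(c) we show that $I^{(k)}$ is generated by products of elements of $I^{(1)},\dots,I^{(e)}$, and we cut each product into $t$ blocks (Section \ref{prelim}). On a conic, the only factor needed besides the elements of $I$ is an inscribed polygon (Section \ref{conic}). For a star configuration, we obtain the monomial generators by rewriting one linear form in terms of others and reading off one Taylor coefficient (Section \ref{stars}). This replaces the matroid theory behind \cite{BGHN}. Passing to a larger projective space only adds linear factors (Section \ref{hyper}). These arguments use no uniform containment theorem, no regularity bound and no parity cases.

For (d) we keep the degree comparison of \cite{BCH}, but prove the three numerical results quoted there by a single argument on plane curves (Section \ref{general}). Besides standard facts on line bundles on curves, this case uses one outside result, the general bound of \cite{GGP} on the regularity of powers.

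Sections \ref{conjs} and \ref{additional} derive the other conjectures listed in \cite{BCH} for these ideals, and the transfer statement \cite[Proposition 7.1]{BCH}. We do not revisit the quoted or partial results of \cite[Sections 8 and 9]{BCH} on other sets of points.

\section{Preliminaries}\label{prelim}

We put $I^{(0)}=R$ and write $\alpha(J)$ for the least degree of a nonzero form in $J$. Say that $I$ has \emph{type $e$} if the following hold for every $k\ge1$.
\begin{itemize}
\item[(A)] $I^{(k)}$ is the sum of the products $I^{(w_1)}\cdots I^{(w_n)}$ whose \emph{weights} $w_i$ are at most $e$ and add up to $k$.
\item[(B)] $I^{(k)}\subseteq MI^{(k-1)}$.
\end{itemize}
Condition (A) says that the symbolic Rees algebra is generated in degrees at most $e$. Grifo and Seceleanu \cite[Section 4]{GS} note that this gives Harbourne's containment with $e$ in place of the height. The next lemma extends their remark to all $m$ and keeps track of the power of $M$.

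\begin{lem}\label{blocks}
An ideal of type $e$ satisfies \eqref{main}.
\end{lem}

\begin{proof}
Take a product as in (A). Reading from the left, cut off $t-1$ blocks of factors, ending each block as soon as its weight reaches $m$. Each of these has weight at most $m+e-1$. Since $k\ge(t-1)(m+e-1)+m$, all the cuts can be made, and the remaining factors form a last block of weight at least $m$. By (B), a block of weight $w\ge m$ lies in $I^{(w)}\subseteq M^{w-m}I^{(m)}$. Multiply these $t$ containments.
\end{proof}

An ideal as in Theorem \ref{mainthm}(a) has type $1$, because $I\subseteq M$. This proves that case.

\section{The conjectures}\label{conjs}

Suppose that \eqref{main} holds for some $e\le N$. We use the numbering of \cite{BCH}; the implications among the conjectures are those of \cite[Proposition 3.10]{BCH}.

The choices $k=t(m+N-1)$ and $k=t(m+N-1)-N+1$ give \eqref{HH} and \eqref{BCH}, which are Conjectures 3.8 and 3.9. Conjecture 3.7 is \eqref{HH} with the weaker factor $M^t$, for $N\ge2$. Setting $m=1$ gives
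\begin{equation}\label{mone}
I^{(rN)}\subseteq M^{r(N-1)}I^r,\qquad I^{(rN-N+1)}\subseteq M^{(r-1)(N-1)}I^r\subseteq I^r,
\end{equation}
which are Conjectures 3.1, 3.4 and 3.2. Comparing initial degrees in \eqref{mone} and \eqref{HH} gives Conjectures 3.5 and 3.6:
\begin{gather*}
\alpha(I^{(rN-N+1)})\ge r\alpha(I)+(r-1)(N-1),\\
r\bigl(\alpha(I^{(m)})+N-1\bigr)\le\alpha(I^{(r(m+N-1))})\le(m+N-1)\,\alpha(I^{(r)}).
\end{gather*}
This leaves Conjecture 3.3, which concerns only the plane. It is Proposition \ref{planar}.

\section{Points on a smooth plane conic}\label{conic}

Let $I\subset K[\pr2]$ be the ideal of $n\ge3$ points $P_1,\dots,P_n$ on a smooth conic $C$ with equation $Q$. Let $E$ be the product of the equations of the lines $P_1P_2,\,P_2P_3,\dots,P_nP_1$. Two sides of this polygon pass through each point. Hence $E\in I^{(2)}$, and deleting one side shows that $E\in MI$.

\begin{prop}\label{conicprop}
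For all $k\ge0$,
\begin{equation}\label{polygon}
I^{(k)}=\sum_{0\le q\le k/2}E^qI^{k-2q}.
\end{equation}
Consequently $I$ has type $2$.
\end{prop}

\begin{proof}
The right side lies in the left. For the converse, use induction on $k$. Let $f\in I^{(k)}$ be a form, where $k=2q+\varepsilon\ge1$ and $\varepsilon\in\{0,1\}$, and let $Z=P_1+\dots+P_n$. On $C$ the form $f$ vanishes along $kZ$, while $E$ cuts out exactly $2Z$. Thus $f/E^q$ restricts to a regular section of some $\OO_C(j)$, vanishing along $\varepsilon Z$. Every section of $\OO_C(j)$ comes from a form, so
\[
f=E^qh+Qf'\qquad\text{with } h\in I^{\varepsilon}.
\]
Now $Qf'\in I^{(k)}$, and $Q$ has multiplicity one at each $P_i$, so $f'\in I^{(k-1)}$. Since $Q\in I$, induction gives \eqref{polygon}. Then (A) holds because $E\in I^{(2)}$, and (B) holds because $E\in MI$ and $I\subseteq M$.
\end{proof}

\section{Star configurations}\label{stars}

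Let $I\subset K[\pr N]$ be the ideal of the star configuration in $\pr N$ defined by linear forms $\ell_1,\dots,\ell_s$. Its points $P_S$ are indexed by the $N$-element subsets $S\subseteq\{1,\dots,s\}$, and $\ell_i$ vanishes at $P_S$ exactly when $i\in S$. The monomial $\ell^u=\ell_1^{u_1}\cdots\ell_s^{u_s}$ has multiplicity $\sum_{i\in S}u_i$ at $P_S$. So $\ell^u\in I^{(k)}$ exactly when $\ord(u)\ge k$, where $\ord(u)$ is the sum of the $N$ smallest entries of $u$.

The following statement is contained in \cite[Theorem 3.1]{GHM}. We prove it directly, in the manner of Newton interpolation.

\begin{lem}\label{monomials}
The ideal $I^{(k)}$ is generated by the monomials $\ell^u$ with $\ord(u)\ge k$.
\end{lem}

\begin{proof}
To break ties among the exponents, put $v_i=v_i(u)=u_i+i/s$. These numbers are positive and distinct modulo $1$. Let $S(u)$ be the set of indices of the $N$ smallest, so that $\ord(u)=\sum_{i\in S(u)}u_i$, and let $v_*$ be the $N$th smallest. Call $u$ \emph{balanced} if $v_j<v_*+1$ for all $j$. A balanced $u$ is determined by $S(u)$ and its entries on $S(u)$, since every other $v_j$ is the unique element of $j/s+\mathbb Z$ between $v_*$ and $v_*+1$.

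Choose a linear form $z$ vanishing at no $P_S$. For each $S$, the forms $z$ and $\ell_i$ $(i\in S)$ are a basis of $R_1$. Fix a degree $D$, and write $h_u=z^{D-|u|}\ell^u$ whenever $|u|=\sum u_i\le D$. These forms span $R_D$.

In fact the $h_u$ with $u$ balanced span $R_D$. If $u$ is not balanced, then $v_j>v_*+1$ for some $j$, and in particular $u_j\ge1$. Expand one factor $\ell_j$ of $h_u$ in the basis $z$, $\ell_i$ $(i\in S(u))$. In each resulting term, $v_j$ has dropped by $1$ and at most one $v_i<v_j-1$ has risen by $1$. So $\sum v_i^2$ has decreased, and the rewriting terminates.

Now write a form $f\in I^{(k)}$ of degree $D$ as $\sum c_uh_u$, over distinct balanced $u$, with all $c_u\ne0$. Suppose that some term has $\ord(u)<k$. Among such terms choose one minimizing $\sum_{i\in S(u)}v_i(u)$, and put $S=S(u)$. Set $z=1$ and expand in the affine coordinates $\ell_i$ $(i\in S)$, which are centered at $P_S$. The monomial $\mu=\prod_{i\in S}\ell_i^{u_i}$ occurs in $h_u$. If it occurs in a term $h_{u'}$ of the sum, then $u_i'\le u_i$ for $i\in S$. Hence $\ord(u')<k$ and
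\[
\sum_{i\in S(u')}v_i(u')\le\sum_{i\in S}v_i(u')\le\sum_{i\in S}v_i(u).
\]
By minimality both inequalities are equalities. So $S(u')=S$ and $u'$ agrees with $u$ on $S$, whence $u'=u$. Therefore $\mu$ occurs in $f$. This is impossible, since $\deg\mu<k$ and $f\in I(P_S)^k$.
\end{proof}

The next proof uses the familiar factorization of a monomial into nested squarefree monomials; compare \cite[Proposition 4.6]{HHT} and \cite[Section 3]{Ma}.

\begin{prop}\label{starprop}
The ideal $I$ has type $N$. If $N=2$, then \eqref{polygon} holds with $E=\ell_1\cdots\ell_s$.
\end{prop}

\begin{proof}
Let $\ord(u)\ge k\ge1$. Deleting one factor from $\ell^u$ lowers $\ord(u)$ by at most $1$, which gives (B). For (A), number the forms so that $u_1\le\dots\le u_s$, and write
\[
\ell^u=\prod_{j\ge1}\Bigl(\prod_{i:\,u_i\ge j}\ell_i\Bigr).
\]
The $j$th factor lies in $I^{(w_j)}$, where $w_j=\#\{i\le N: u_i\ge j\}\le N$, and $\sum w_j=\ord(u)\ge k$. Lowering some weights makes their sum exactly $k$. The last assertion follows because a factor of weight $N$ equals $\ell_1\cdots\ell_s$.
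\end{proof}

\section{Points in a hyperplane}\label{hyper}

Let $I\subset R$ be the ideal of a finite subset of $\pr N$. View $\pr N$ as the hyperplane $x=0$ of $\pr{N+1}$. Let $\widehat I$ be the ideal of the same points in $R[x]$, and let $\widehat M$ be the irrelevant ideal of $R[x]$. A polynomial $\sum x^if_i$ with $f_i\in R$ lies in $(x,I(P))^k$ exactly when $f_i\in I(P)^{k-i}$ for all $i<k$. Intersecting over the points gives a formula of \cite{FHL}:
\begin{equation}\label{expand}
\widehat I^{(k)}=\sum_{i=0}^k x^iI^{(k-i)}R[x].
\end{equation}

\begin{prop}\label{lift}
If $I$ has type $e$, then so does $\widehat I$.
\end{prop}

\begin{proof}
Since $x\in\widehat I$ and $I^{(w)}\subseteq\widehat I^{(w)}$, condition (A) follows from \eqref{expand}. For (B), remove a factor $x$ from each summand with $i\ge1$, and apply (B) for $I$ to the summand with $i=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(b) and (c)]
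By Propositions \ref{conicprop} and \ref{starprop}, the ideal of the points in $\pr e$ has type $e$. By Proposition \ref{lift}, so does their ideal in $\pr N$. Apply Lemma \ref{blocks}.
\end{proof}

We recover \cite[Theorems 7.2 and 7.3]{BCH}, with no hypothesis on the characteristic.

\begin{cor}
The containments \eqref{mone} hold for all $r\ge1$ for a star configuration in a linear subspace of $\pr N$, and for $n\le N+1$ general points of $\pr N$.
\end{cor}

\begin{proof}
The first case is Theorem \ref{mainthm}(c). In the second, either $n=1$ and (a) applies, or the points are the vertices of a simplex and form a star configuration in their span.
\end{proof}

\section{General points in the plane}\label{general}

The lower bound below is due to Nagata \cite{Na}, and the upper bound is the one that \cite{BCH} takes from \cite{HHF}. We prove both by Nagata's method of placing the points on smooth curves.

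\begin{lem}\label{numerics}
Fix $k,m\ge1$ and $s\ge3$. The ideal $I$ of $s^2$ general points of $\pr2$ satisfies $\reg(I^{(m)})\le ms+\lfloor s/2\rfloor$ and $\alpha(I^{(k)})\ge ks$. The second inequality is strict if $s\ge4$.
\end{lem}

\begin{proof}
Each assertion says that an evaluation map on the forms of one degree is surjective or injective. These are open conditions, so one example of each suffices.

Place the points $P_i$ on a smooth curve $C$ of degree $s$, with equation $F$ and genus $g=(s-1)(s-2)/2$. Let $\II$ be their ideal sheaf in $\pr2$, and put $L=\OO_C(s)(-\sum P_i)\in\Pic^0(C)$. For $j\ge1$, restriction to $C$ gives exact sequences
\[
0\to\II^{j-1}((j-1)s+d)\xrightarrow{\ F\ }\II^j(js+d)\to L^j(d)\to0 .
\]
Since $s^2\ge g$, the map $C^{s^2}\to\Pic^0(C)$ sending $(P_i)$ to $L^j$ is surjective. So for general points of $C$, each $L^j$ with $1\le j\le\max(k,m)$ is a general line bundle of degree $0$.

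Take $d=\lfloor s/2\rfloor-1$. Then $L^j(d)$ is general of degree $ds\ge g-1$, so its $H^1$ vanishes. Induction on $j$ gives $H^1(\II^m(ms+d))=0$, which is the regularity bound.

Take $d=0$. Whenever $L,\dots,L^k$ are nontrivial, as they are here since $g\ge1$, the sequences give $(I^{(k)})_{ks}=K F^k$. This space has dimension one, so $I^{(k)}$ has no nonzero form of lower degree.

Finally let $s\ge4$. Take instead for $P_1,\dots,P_{3s}$ the transverse intersection of $C$ with a smooth cubic $\Gamma$, and take the other $s^2-3s>0$ points general on $C$. The bundles $L,\dots,L^k$ are still nontrivial, since $L$ varies with the last point and $\Pic^0(C)$ has only finitely many elements of order at most $k$. Hence no nonzero form in $(I^{(k)})_{ks}$ vanishes on $\Gamma$. This open condition persists when $P_1,\dots,P_{3s}$ move to general points of $\Gamma$. But then $\OO_\Gamma(ks)(-kP_1-\dots-kP_{3s})$ is nontrivial of degree $0$, so every form in $(I^{(k)})_{ks}$ vanishes on $\Gamma$. Thus $(I^{(k)})_{ks}=0$.
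\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(d)]
If $J$ is the saturated ideal of a zero-dimensional scheme, then $\reg(J^t)\le t\reg(J)$ \cite[Theorem 1.1]{GGP}. Put $\rho=ms+\lfloor s/2\rfloor$ and $c=k-tm\ge t-1$. It follows that $(I^{(m)})^t$ is generated in degrees at most $t\rho$, and agrees with its saturation $I^{(tm)}$ in degrees at least $t\rho$. So every form of $I^{(tm)}$ of degree at least $t\rho+c$ lies in $M^c(I^{(m)})^t$.

If $c=0$, then $t=1$ and \eqref{main} is trivial. For $c\ge1$ it suffices to check that $\alpha(I^{(k)})\ge t\rho+c$. As $t\le c+1$,
\[
t\rho+c\le tms+\bigl(2\lfloor s/2\rfloor+1\bigr)+(c-1)\bigl(\lfloor s/2\rfloor+1\bigr).
\]
This is at most $ks$ for odd $s$ and at most $ks+1$ for even $s$. Lemma \ref{numerics} completes the proof.
\end{proof}

\section{Additional results}\label{additional}

We first verify the remaining conjecture, \cite[Conjecture 3.3]{BCH}.

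\begin{prop}\label{planar}
Let $I\ne0$ be as in Theorem \ref{mainthm}, with $N=2$. If $k/r\ge2\alpha(I)/(\alpha(I)+1)$, then $I^{(k)}\subseteq I^r$.
\end{prop}

\begin{proof}
The hypothesis gives $k\ge r$, which settles (a). In (d) we have $\alpha(I)\ge3$, so $k\ge3r/2$. Lemma \ref{numerics} then gives $\alpha(I^{(k)})\ge 3rs/2\ge r\reg(I)$, and in these degrees $I^r$ agrees with $I^{(r)}$.

Collinear points fall under (a). There remain the conic, where we put $a=2$, and the star configuration of $s\ge3$ lines, where we put $a=s-1$. In both cases $\alpha(I)\ge a$, and the form $E$ of \eqref{polygon} factors as $E_0\cdots E_a$ with every $E/E_i\in I$. For the star, the $E_i$ are the lines. For the conic, color the sides of the polygon with three colors so that adjacent sides differ, and group them by color.

Listing the factors of $E^q$ cyclically and taking them $a$ at a time shows that $E^q\in I^{\lfloor q(a+1)/a\rfloor}$. Hence each summand of \eqref{polygon} lies in $I^r$, because
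\[
q\,\frac{a+1}{a}+(k-2q)\ge k\,\frac{a+1}{2a}\ge r.\qedhere
\]
\end{proof}

Formula \eqref{expand} also gives a quick proof of \cite[Proposition 7.1]{BCH}, which concerns an arbitrary finite set in a hyperplane. Its parts (a) and (c) are the cases $k=rN$ and $k=rN-N+1$ of (1) below, and its part (b) follows from (2).

\begin{prop}
Keep the notation of Section \ref{hyper}.
\begin{itemize}
\item[(1)] In characteristic $0$, if $k\ge r\ge1$ and $I^{(k)}\subseteq M^{k-r}I^r$, then $\widehat I^{(k+r-1)}\subseteq\widehat M^{k-1}\widehat I^r$ and $\widehat I^{(k+r)}\subseteq\widehat M^{k}\widehat I^r$.
\item[(2)] If $I^{(rN-N+1)}\subseteq I^r$ for all $r\ge1$, then $\widehat I^{(rN-N+1)}\subseteq\widehat I^r$ for all $r\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
(1) Let $n\ge k+r-1$. We show that each summand $x^iI^{(n-i)}$ of $\widehat I^{(n)}$ lies in $\widehat M^{n-r}\widehat I^r$. If $i\ge r$, it lies in $x^r\widehat M^{n-r}$, since $I^{(n-i)}\subseteq M^{n-i}$. If $i<r$, then $n-i\ge k$. In characteristic $0$ condition (B) holds by Euler's identity, as differentiation lowers multiplicities by at most one. So $I^{(n-i)}\subseteq M^{n-i-k}I^{(k)}\subseteq M^{n-i-r}I^r$, as required.

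(2) Put $n=rN-N+1$. The summands with $i\ge r$ lie in $(x^r)$. For $i<r$ we have $n-i\ge(r-i)N-N+1$, so $x^iI^{(n-i)}\subseteq x^iI^{r-i}\subseteq\widehat I^r$.
\end{proof}

\end{document}
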